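\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Locally Finite Tilings with Homothetic Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex body whose homothetic copies tile $\R^n$ is known to be a parallelohedron, provided that the ratios stay between two positive constants. We show that for centrally symmetric bodies local finiteness alone suffices. Tiles of different sizes occur only for prisms, and their sizes are then arranged as in a tiling by cubes. This determines the finite-dimensional normed spaces that have a locally finite tiling by balls. For bodies not assumed to be symmetric, the same conclusions hold if the tiles are small compared with their distance from the origin.
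\end{abstract}

\section{Introduction}
Let $K\subset\R^n$ be a convex body, where $n\ge2$. A \emph{homothet} of $K$ is a set $\lambda K+x$ with \emph{ratio} $\lambda>0$. A family of convex bodies, called \emph{tiles}, is a \emph{$k$-fold tiling} if it covers almost every point exactly $k$ times, and a \emph{tiling} if $k=1$. It is \emph{locally finite} if each bounded set meets finitely many tiles. A \emph{parallelohedron} is a convex body whose translates form a locally finite tiling.

A \emph{subfacet} is a face of dimension $n-2$. In a centrally symmetric polytope with centrally symmetric facets, the facets parallel to a given subfacet form a \emph{belt}. The basic result is due to Venkov \cite{V} and McMullen \cite{M}.

\begin{thm}\label{VM}
The parallelohedra are exactly the centrally symmetric polytopes whose facets are centrally symmetric and whose belts all have four or six facets.
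\end{thm}

Gravin, Robins and Shiryaev \cite{GRS} showed that the two symmetry conditions remain necessary for $k$-fold tilings by translates. Tilings by homothets were studied by Groemer \cite{G} and McMullen \cite{M}.

\begin{thm}\label{GM}
If homothets of $K$ tile $\R^n$, and their ratios lie in an interval $[\alpha,\beta]$ with $0<\alpha\le\beta<\infty$, then $K$ is a parallelohedron.
\end{thm}

The connection between tiles of unequal size and prisms goes back to the same papers; see also the survey \cite{So}. The bounds on the ratios exclude simple examples, such as layers of cubes whose edges tend to $0$ or to $\infty$. They also carry the usual proof of symmetry, in which the tiles meeting a large sphere are neglected. It is natural to ask whether local finiteness can replace them. We have found no answer in the literature, even for symmetric bodies, and we prove the following.

\begin{thm}\label{main}
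Let $\{A_i\}$ be a locally finite $k$-fold tiling by homothets of $K$. Assume that
\begin{enumerate}
\item[(a)] $K$ is centrally symmetric, or
\item[(b)] $\diam A_i/\dist(0,A_i)\to0$ as $i\to\infty$.
\end{enumerate}
Then $K$ is a centrally symmetric polytope with centrally symmetric facets. If $k=1$, then $K$ is a parallelohedron.
\end{thm}

Call a facet of a parallelohedron $P=-P$ a \emph{base} if $P$ is a prism over it. Let $\pm F_1,\dots,\pm F_m$ be all the bases. Define a linear map $\pi:\R^n\to\R^m$ by requiring its $j$th coordinate to equal $1/2$ on $F_j$.

\begin{thm}\label{sizes}
Consider any locally finite tiling by homothets of a parallelohedron $P=-P$. If $m=0$, all ratios are equal. If $m\ge1$, there is a locally finite tiling of $\R^m$ by axis-parallel cubes such that, for almost every $y$, the ratio of the tile containing $y$ is the edge length of the cube containing $\pi(y)$. Every such tiling by cubes occurs.
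\end{thm}

\begin{cor}
A normed space of finite dimension $n\ge2$ has a locally finite tiling by closed balls if and only if its unit ball is a parallelohedron. In that case unequal radii are possible if and only if the space is an $\ell_\infty$-sum $Y\oplus_\infty\R$.
\end{cor}

We do not decide whether Theorem \ref{main} holds when both (a) and (b) fail.

Counting angles around a subfacet is the method of \cite{V,M}. In Lemma \ref{equal} we combine it with a passage to the opposite subfacet, a device used for twofold tilings by Sriamorn \cite{Sr}. Our signed sums over parallel faces are Hadwiger's invariants, whose use for tilings is explained in \cite{LM}. To handle large tiles, we sum over one hyperplane at a time. An asymmetric facet forces large tiles along each of infinitely many parallel hyperplanes, and there is not enough room for them all.

\section{Some Notation}
Let $B_R$ be the closed ball of radius $R$ about $0$. We assume that $0$ is an interior point of $K\subset B_1$, and that it is the centre of $K$ if there is one. All tilings are locally finite. Their tiles are written $A_i=\lambda_iK+x_i$, and faces of tiles are named after the corresponding faces of $K$. We write $\mathcal H^r_S$ for $r$-dimensional Hausdorff measure restricted to $S$.

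Suppose that $K$ is a polytope, and let $V$ be a linear subspace. A point $y$ is \emph{$V$-generic} if, for every face of a tile containing $y$, the direction space of that face contains $V$. Almost every point of every translate of $V$ is $V$-generic. Near such a point the tiles coincide with their tangent cones. We regard these as cones in $\R^n/V$, and for $k=1$ they tile that space.

Now let $P=-P$ be a parallelohedron. For a facet $F$, let $t_F/2$ be its centre, and let $\ell_F$ be the linear functional equal to $1/2$ on $F$. Thus
\[
F-t_F=-F,\qquad \ell_F(t_F)=1,\qquad |\ell_F|\le1/2\ \text{ on }P.
\]
The facet $F$ is a base exactly when $P=F+[-t_F,0]$. A subfacet is \emph{hexagonal} if its belt has six facets. For a subfacet $G=F\cap F'$,
\begin{equation}\label{hex}
G\text{ is hexagonal}\iff \ell_{F'}(t_F)\ne0.
\end{equation}
Indeed, project $P$ along $G$. The equality $\ell_{F'}(t_F)=0$ says that the edge coming from $F'$ joins those coming from $F$ and $-F$, so that the projection is a parallelogram.

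A \emph{frame} is a list $J=(F_1,\dots,F_m)$ of facets, not necessarily bases, such that
\[
\ell_i(t_j)=\delta_{ij},\qquad \dim(F_1\cap\dots\cap F_m)=n-m,
\]
where $\ell_j=\ell_{F_j}$ and $t_j=t_{F_j}$. A single facet is a frame. Put $U=\bigcap_j\ker\ell_j$, and for $\sigma\in\{\pm1\}^m$ put
\[
t_\sigma=\tfrac12\sum_j\sigma_jt_j,\qquad [\sigma]=\sigma_1\cdots\sigma_m.
\]
Translation by $-\sigma_jt_j$ maps $\sigma_jF_j$ onto $-\sigma_jF_j$ and preserves $\ell_i$ for $i\ne j$. Hence there is an $(n-m)$-dimensional polytope $E\subset U$ with
\[
\sigma_1F_1\cap\dots\cap\sigma_mF_m=E+t_\sigma\quad\text{for all }\sigma.
\]
It follows that $E=-E$ and
\begin{equation}\label{box}
E+\sum_j[-t_j/2,t_j/2]\subset P.
\end{equation}
In particular $(\ell_1,\dots,\ell_m)$ maps $P$ onto a cube, so the only facets parallel to $U$ are the $\pm F_j$.

Let $H$ be a facet of $E$, with direction space $V$. On $\R^n/V$ we use coordinates $(s,u)$. Here $u_j=\ell_j$, while $s$ vanishes on $V$ and on every $t_j$, and attains its minimum over $E$ on $H$. If a facet $F'$ parallel to $V$ is not one of the $\pm F_j$, then $\ell_{F'}$ has a nonzero coefficient of $s$. We call $F'$ \emph{lower} or \emph{upper} according as this coefficient is negative or positive.

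\section{Some Lemmas}
\begin{lem}\label{poly}
If homothets of $K$ form a $k$-fold tiling, then $K$ is a polytope.
\end{lem}
\begin{proof}
Fix a tile $A$. For almost every $y\in\partial A$, each tile with $y$ on its boundary has a half-space as its tangent cone at $y$. The tangent cones at $y$ cover almost every point $k$ times, so the half-space opposite to that of $A$ also occurs. Thus $y$ lies in a tile whose interior is disjoint from that of $A$.

Only finitely many such tiles meet $A$. Separate each of them from $A$ by a hyperplane. These supporting hyperplanes cover a dense subset of $\partial A$, hence all of it. So $A$ is a polytope.
\end{proof}

Comparing volumes in a $k$-fold tiling gives
\begin{equation}\label{vol}
\sum_{A_i\cap B_{2R}\ne\emptyset}\min(\lambda_i,R)^n\le CR^n,
\end{equation}
with $C=C(K,k)$. Indeed, each of these tiles contains a homothet of ratio $\min(\lambda_i,R)$ lying in $B_{4R}$.

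\begin{lem}\label{growth}
Let $1\le r\le n$ and $a,b>0$. There is $\eta=\eta(K,k,a,b)>0$ with the following property. Let $\{A_i:i\in I\}$ be a nonempty subfamily of a $k$-fold tiling, and let $\omega_i$ be signed measures supported on $A_i$ such that
\[
\omega_i(A_i)\ge a\lambda_i^r,\qquad
|\omega_i|(B_R)\le b\min(\lambda_i,R)^r\ \ (R>0),\qquad
\sum_{i\in I}\omega_i=0.
\]
Then, as $N\to\infty$, for at least $N/2-O(1)$ integers $j\in[1,N]$ some tile of the subfamily meets $B_{2\cdot3^j}$ and has ratio greater than $\eta3^j$.
\end{lem}
\begin{proof}
Constants $C$ depend only on $K,k,a,b$, and all sums are over $I$. Choose $c\in(0,1)$ with $b((1+c)^n-1)\le a/2$. Put
\[
M(R)=\sum_{|x_i|\le R,\ \lambda_i\le cR}\lambda_i^r,\qquad
\psi(y)=\max\Bigl(0,1-\frac{|y|}{2R}\Bigr)^n.
\]
If $\lambda_i\le c(2R-|x_i|)$, then $\psi/\psi(x_i)$ lies between $(1-c)^n$ and $(1+c)^n$ on $A_i$. Hence
\[
\int\psi\,d\omega_i\ge\frac a2\,\psi(x_i)\lambda_i^r.
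\]
This applies to every tile counted in $M(R)$, and for those $\psi(x_i)\ge2^{-n}$. In the opposite case $2R-|y|\le(1+1/c)\lambda_i$ on $A_i$, so there $\psi\le C\min(1,\lambda_i/R)^n$. Since the integrals $\int\psi\,d\omega_i$ add up to zero, we obtain
\begin{equation}\label{M}
M(R)\le CR^{-n}\sum_{A_i\cap B_{2R}\ne\emptyset}\min(\lambda_i,R)^{n+r}.
\end{equation}
By \eqref{vol}, this gives $M(R)\le CR^r$ for all $R$.

Call $R$ \emph{good} if every tile of the subfamily meeting $B_{2R}$ has ratio at most $\eta R$. If $\eta\le c$ and $R$ is good, these tiles are all counted in $M(3R)$, so \eqref{M} gives $M(R)\le C\eta^nM(3R)$. Fix $\eta$ so small that $M(3R)\ge9^nM(R)$ for good $R$.

The function $M$ is nondecreasing and eventually positive, and $M(3^{N+1})\le C3^{nN}$. Therefore at most $N/2+O(1)$ of the radii $3,3^2,\dots,3^N$ are good.
\end{proof}

\begin{lem}\label{wheel}
Suppose that homothets of $K$ form a tiling, where $K$ is a centrally symmetric polytope with centrally symmetric facets. Then every belt has four or six facets.

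Moreover, let $G$ be a subfacet of a tile in a belt of six facets, with direction space $V$. Then each $V$-generic point of $G$ lies in exactly three tiles, and it lies in a subfacet of each of them parallel to $G$.
\end{lem}
\begin{proof}
Let the belt of a subfacet $G$ have $2q$ facets. The projection of $K$ along $G$ is a centrally symmetric $2q$-gon. The $q$ lines through the origin parallel to its edges cut the plane into $2q$ sectors.

At a $V$-generic point of $G$, the cone of each tile consists of $q-1$ consecutive sectors or of $q$ consecutive sectors, according as the point is in a subfacet or in the relative interior of a facet. The given tile takes $q-1$ sectors. The remaining $q+1$ need at least two tiles, so $q+1\ge2(q-1)$ and $q\le3$. For $q=3$ the only possibility is two further tiles with two sectors each.
\end{proof}

For the rest of this section we fix a tiling by homothets of a parallelohedron $P=-P$.

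\begin{lem}\label{equal}
The three tiles at a generic point of a hexagonal subfacet have the same ratio.
\end{lem}
\begin{proof}
Let $A,B$ be two of them, with ratios $\lambda>\mu$, and let $y$ be the point. Their cones share a ray. So they have facets
\[
a+\lambda F^0\subset A,\qquad b+\mu F^0\subset B
\]
which coincide near $y$, where $F^0=-F^0$ is a translate of a facet of $P$. For one facet $G^0$ of $F^0$ we then have $y=a+\lambda g=b+\mu g'$, with $g,g'$ in the relative interior of $G^0$.

The opposite subfacet $b-\mu G^0$ of $B$ is hexagonal and contains
\[
b-\mu g=a+\lambda\Bigl(\bigl(1-\tfrac\mu\lambda\bigr)g+\tfrac\mu\lambda(-g')\Bigr).
\]
The combination in brackets is in the relative interior of $F^0$, because $g$ is in the relative interior of $G^0$ and $-g'\in F^0\setminus G^0$. Hence a nonempty relatively open part of $b-\mu G^0$ lies in the relative interior of a facet of $A$. At a generic point of this part, Lemma \ref{wheel} is contradicted.
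\end{proof}

Now fix a frame $J$ with $m<n$ and a facet $H$ of $E$, and use the coordinates $(s,u)$.

\begin{lem}\label{cone}
Let $y$ be $V$-generic, and let $A$ be a tile with a lower facet through $y$. The cone of $A$ at $y$ is
\[
\{(s,u):u\in D_A,\ s\ge\varphi_A(u)\},
\]
where $D_A$ is a product of lines and half-lines, and $\varphi_A$ is linear on each orthant contained in $D_A$.
\end{lem}
\begin{proof}
By \eqref{box}, the image of $P$ in $\R^n/V$ has a fibre of positive length over every point of the cube $[-1/2,1/2]^m$. A lower facet meets such a fibre only at its bottom, and an upper facet only at its top. So no lower facet meets an upper one.

Thus the cone of any tile at $y$ is given by sign conditions on some of the $u_j$, together with at most one further condition. This is either $s\ge\varphi(u)$ with $\varphi$ convex, or $s\le\varphi(u)$ with $\varphi$ concave.

Let $O\subset D_A$ be an open orthant. A cone meeting $\R\times O$ is unbounded in the $s$-direction over every point of $O$. Since the cones tile, exactly one cone other than that of $A$ meets $\R\times O$, and it has the form $s\le\varphi_B(u)$ with $\varphi_B=\varphi_A$ on $O$. So $\varphi_A$ is homogeneous, convex and concave on $O$, hence linear there.
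\end{proof}

Apply the lemma at a generic point of the face $H+t_\sigma$ of a tile. There $D_A$ is an orthant. Hence $H+t_\sigma$ lies in the facets $\sigma_jF_j$ and in exactly one more facet $F'_\sigma$, which is lower. Write $F'=F'_{(1,\dots,1)}$. We call $H$ \emph{straight} if $\ell_{F'}(t_j)=0$ for all $j$, and \emph{bent} otherwise.

\begin{lem}\label{straight}
If $H$ is straight, then $(F_1,\dots,F_m,F')$ is a frame and $-H=H-t_{F'}$. If all facets of $E$ are straight, then every $F_j$ is a base.
\end{lem}
\begin{proof}
Let $p\in H+t_{(1,\dots,1)}$. Then $p-t_j\in P$ and $\ell_{F'}(p-t_j)=1/2$, so both $p$ and $p-t_j$ lie in $F'$. Thus $\ell_j$ takes both of its extreme values $\pm1/2$ on the centrally symmetric set $F'$, and so $\ell_j(t_{F'})=0$.

Also $F_1\cap\dots\cap F_m\cap F'=H+t_{(1,\dots,1)}$ has dimension $n-m-1$. So we have a frame. Its centred polytope is $H-t_{F'}/2$, and the symmetry of this polytope gives $-H=H-t_{F'}$.

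If all facets of $E$ are straight, the inequalities $\ell_{F'}\le1/2$ belonging to them, together with $|\ell_j|\le1/2$, define the left side of \eqref{box}. Equality then holds in \eqref{box}, so $P$ is a prism over each $F_j$.
\end{proof}

The last conclusion also holds when $m=n$, since equality in \eqref{box} is then immediate.

Let $X$ be the set of centres of the tiles of ratio $1$.

\begin{lem}\label{bent}
If $H$ is bent, then at every $V$-generic point $y$,
\[
\sum_{x\in X}\sum_\sigma[\sigma]\,1_{H+t_\sigma+x}(y)=0.
\]
\end{lem}
\begin{proof}
Renumber so that $\ell_{F'}(t_1)\ne0$. We first check that
\begin{equation}\label{all}
\ell_{F'_\sigma}(t_1)\ne0\quad\text{for all }\sigma.
\end{equation}
Let $\tau$ be $\sigma$ with the $j$th sign changed. Translation by $-\sigma_jt_j$ maps $\sigma_jF_j$ onto $\tau_jF_j$ and $H+t_\sigma$ onto $H+t_\tau$. So the two linear functions $\varphi$ describing the cones at these faces agree on $u_j=0$. For $j\ne1$, their coefficients of $u_1$ are therefore equal. For $j=1$, the subfacets $\sigma_1F_1\cap F'_\sigma$ and $\tau_1F_1\cap F'_\tau$ are translates, and \eqref{hex} applies. In both cases the condition in \eqref{all} passes from $\sigma$ to $\tau$, which proves \eqref{all}.

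Consider a tile $A$ of ratio $1$ that has a lower facet through $y$, and also has $y$ in its facet $\varepsilon F_1$, where $\varepsilon=\pm1$. By Lemma \ref{cone},
\[
\varphi_A(u)=\kappa_Au_1+\varphi_A(0,u_2,\dots,u_m)\quad\text{on }D_A.
\]
Call $A$ \emph{active, with sign $\varepsilon$}, if $\kappa_A\ne0$. For an open orthant $O\subset\R^{m-1}$, let $N_\varepsilon(O)$ be the number of active tiles with sign $\varepsilon$ and $\{0\}\times O\subset D_A$. When $m=1$, the only such $O$ is the point $\R^0$. Two tiles counted by $N_\varepsilon(O)$ would overlap, so $N_\varepsilon(O)\le1$.

We claim that $N_+(O)=N_-(O)$. Let $A$ be counted by $N_\varepsilon(O)$. Near $y$, the set
\[
u_1=0,\qquad (u_2,\dots,u_m)\in O,\qquad s=\varphi_A(u)
\]
is part of a subfacet of $A$, which is hexagonal by \eqref{hex}. Take a generic point $y'$ of this part so close to $y$ that every face of a tile containing $y'$ also contains $y$.

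By Lemmas \ref{wheel} and \ref{equal}, there is a tile $B$ of ratio $1$ whose facet $-\varepsilon F_1$ coincides near $y'$ with the facet $\varepsilon F_1$ of $A$. The other facet of $B$ through $y'$ is therefore lower. The two meet in a hexagonal subfacet, so $\kappa_B\ne0$ by \eqref{hex}. Since $y'\in B$, we also have $\{0\}\times O\subset D_B$. Thus $B$ is counted by $N_{-\varepsilon}(O)$, proving the claim.

Multiply $N_+(O)-N_-(O)=0$ by the product of the signs of the coordinates on $O$, and sum over $O$. An active tile contributes zero if some factor of $D_A$ is a whole line. Otherwise $y$ lies in a face $E+t_\sigma+x$ of the tile. It minimizes $s$ on that face, so $y\in H+t_\sigma+x$, and the contribution is $(-1)^{m-1}[\sigma]$. Conversely, every tile $P+x$ with $x\in X$ and $y\in H+t_\sigma+x$ is active by \eqref{all}. The lemma follows.
\end{proof}

\section{Proof of the Main Theorems}
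We use Minkowski's theorem \cite{Mi}: a $d$-polytope, $d\ge2$, is centrally symmetric if its faces with outer normals $v$ and $-v$ have equal $(d-1)$-volume for every $v$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{poly}, $K$ is a polytope. Let $F(v)$ be its face with outer unit normal $v$. The multiplicity is the same on both sides of any hyperplane $\Pi$ orthogonal to $v$. Therefore
\begin{equation}\label{jump}
\sum_i1_{\lambda_iF(v)+x_i}=\sum_i1_{\lambda_iF(-v)+x_i}\quad\text{almost everywhere on }\Pi.
\end{equation}

\emph{Symmetry of $K$.} Assume (b), and suppose that $F(v)$ has larger $(n-1)$-volume than $F(-v)$. By \eqref{jump}, Lemma \ref{growth} applies to the whole tiling, with $r=n-1$ and
\[
\omega_i=\mathcal H^{n-1}_{\lambda_iF(v)+x_i}-\mathcal H^{n-1}_{\lambda_iF(-v)+x_i}.
\]
But by (b), for all large $R$ every tile meeting $B_{2R}$ has ratio at most $\eta R$. This contradiction and Minkowski's theorem show that $K$ is centrally symmetric. So from now on $K=-K$, and (b) will not be used again.

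\emph{Symmetry of the facets.} We may assume $n\ge3$. If a facet $F$ is not centrally symmetric, there is a direction $w$ parallel to $F$ for which the faces $G_+,G_-$ of $F$ with outer normals $w,-w$ satisfy $\vol_{n-2}G_+>\vol_{n-2}G_-$.

Let $\Pi$ be a hyperplane parallel to $F$ containing a facet of some tile. Let $I(\Pi)$ index the tiles with a facet in $\Pi$, and write that facet as $\varepsilon_i\lambda_iF+x_i$ with $\varepsilon_i=\pm1$. By \eqref{jump},
\[
\sum_{i\in I(\Pi)}\varepsilon_i1_{\varepsilon_i\lambda_iF+x_i}=0\quad\text{almost everywhere on }\Pi.
\]
Take the jumps of this function across the $(n-2)$-flats in $\Pi$ orthogonal to $w$. The faces of $-F$ with outer normals $w,-w$ are $-G_-,-G_+$, so we obtain
\[
\sum_{i\in I(\Pi)}\omega_i=0,\qquad
\omega_i=\mathcal H^{n-2}_{\varepsilon_i\lambda_iG_++x_i}-\mathcal H^{n-2}_{\varepsilon_i\lambda_iG_-+x_i}.
\]
The total mass of $\omega_i$ is $(\vol_{n-2}G_+-\vol_{n-2}G_-)\lambda_i^{n-2}$ for either sign of $\varepsilon_i$. Thus Lemma \ref{growth} applies to $I(\Pi)$, with $r=n-2$ and with $\eta$ independent of $\Pi$.

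By \eqref{vol}, there is $L$ such that, for each $j$, at most $L$ tiles of the whole tiling meet $B_{2\cdot3^j}$ and have ratio greater than $\eta3^j$. Each tile belongs to only two families $I(\Pi)$. There are infinitely many hyperplanes $\Pi$, because the tiles are bounded and cover $\R^n$. Choosing $4L+1$ of them and counting over $1\le j\le N$, we get
\[
(4L+1)\bigl(N/2-O(1)\bigr)\le2LN,
\]
which is false for large $N$. So every facet is centrally symmetric.

If $k=1$, Lemma \ref{wheel} and Theorem \ref{VM} now show that $K$ is a parallelohedron.
\end{proof}

\begin{lem}\label{last}
In a tiling by homothets of $P$, let two tiles meet in an $(n-1)$-dimensional set parallel to a facet $F$. If $F$ is not a base, their ratios are equal.
\end{lem}
\begin{proof}
Rescale so that one of the two tiles has ratio $1$, and define $X$ as before. For a frame $J$ put
\[
f_J=\sum_{x\in X}\sum_\sigma[\sigma]\,1_{E+t_\sigma+x}.
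\]
We show by downward induction on the length $m$ that, for every frame $J$ containing $F$, the function $f_J$ vanishes almost everywhere on each translate of $U$. As $F$ is not a base, Lemma \ref{straight} and the remark after it show that $m<n$ and that $E$ has a bent facet. In particular the statement is vacuous for $m=n$.

Let $\Phi$ be a translate of $U$, and put $d=n-m$. On $\Phi$ we have
\[
f_J=\sum_zw(z)1_{E+z},
\]
where $z$ runs over the points $x+t_\sigma\in\Phi$, and $w(z)$ is the sum of the corresponding signs $[\sigma]$. The weights are bounded. So is the number of points $z$ in a unit ball, since $P+X$ is a packing.

For a facet $H$ of $E$, with outer unit normal $\nu_H$ in $U$, put
\[
\mu_H=\sum_zw(z)\mathcal H^{d-1}_{H+z}.
\]
The distributional gradient of $f_J$ on $\Phi$ is $-\sum_H\nu_H\mu_H$. If $H$ is bent, then $\mu_H=0$ by Lemma \ref{bent}. If $H$ is straight, then by Lemma \ref{straight} the measure $\mu_H-\mu_{-H}$ has density $f_{J'}$, where $J'=(F_1,\dots,F_m,F')$. It vanishes by the induction hypothesis. So every pair $\{H,-H\}$ contributes zero to the gradient, and $f_J$ equals a constant $c$ almost everywhere on $\Phi$.

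Let $Q_R$ be a ball of radius $R$ with a fixed centre in $\Phi$, and put $W(R)=\sum_{z\in Q_R}w(z)$. For a bent facet $H$ we have
\begin{align*}
0=\mu_H(Q_R)&=W(R)\vol_{d-1}H+O(R^{d-1}),\\
c\vol_dQ_R&=W(R)\vol_dE+O(R^{d-1}).
\end{align*}
Here a point has $0$-dimensional volume $1$. Hence $c=0$, which completes the induction.

For $J=(F)$ we conclude that
\[
\sum_{x\in X}1_{F+x}=\sum_{x\in X}1_{-F+x}
\]
almost everywhere on each hyperplane parallel to $F$. So the facets $\pm F$ of a tile of ratio $1$ are covered from the other side by tiles of ratio $1$. No other tile can meet them in an $(n-1)$-dimensional set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sizes}]
Let $\pm F_1,\dots,\pm F_m$ be the bases, and let $U=\ker\pi$. Every facet other than $\pm F_j$ is parallel to $t_j$. Therefore $\ell_i(t_j)=\delta_{ij}$ and
\[
P=P_0+\sum_j[-t_j/2,t_j/2],\qquad P_0=P\cap U.
\]
For almost every $y$, let $\rho(y)$ be the ratio of the tile containing $y$. Fix a nonzero $u\in U$. Almost every line with direction $u$ misses all subfacets and lies in no facet hyperplane of a tile. Such a line also misses all bases, since it is parallel to them. By Lemma \ref{last}, $\rho$ is constant along it.

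Hence $\rho$ is almost everywhere a function of $\pi(y)$; for $m=0$ it is constant. For $m\ge1$, intersect the tiling with a generic translate of the span of $t_1,\dots,t_m$, and apply $\pi$. This gives the required tiling by cubes.

Conversely, a generic section parallel to $U$ of a tiling by translates of $P$ shows that translates of $P_0$ tile $U$. So if $C\subset\R^m$ is an axis-parallel cube of edge $\lambda$, then translates of $\lambda P$ tile $\pi^{-1}(C)$. Doing this for every cube of a locally finite tiling of $\R^m$ gives a locally finite tiling of $\R^n$ with the prescribed ratios.
\end{proof}

The corollary follows from Theorems \ref{main} and \ref{sizes}, since a unit ball is a prism exactly when the space has the form $Y\oplus_\infty\R$.

\begin{thebibliography}{9}
\bibitem{GRS} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, \emph{Combinatorica} 32 (2012), 629--649.
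\bibitem{G} H. Groemer, \"Uber die Zerlegung des Raumes in homothetische konvexe K\"orper, \emph{Monatsh. Math.} 68 (1964), 21--32.
\bibitem{LM} J. C. Lagarias and D. Moews, Polytopes that fill $\R^n$ and scissors congruence, \emph{Discrete Comput. Geom.} 13 (1995), 573--583.
\bibitem{M} P. McMullen, Convex bodies which tile space by translation, \emph{Mathematika} 27 (1980), 113--121.
\bibitem{Mi} H. Minkowski, Allgemeine Lehrs\"atze \"uber die convexen Polyeder, \emph{Nachr. Ges. Wiss. G\"ottingen} (1897), 198--219.
\bibitem{So} V. Soltan, Classes of homothetic convex sets, \emph{Extracta Math.} (2024).
\bibitem{Sr} K. Sriamorn, Twofold translative tilings with convex bodies, arXiv:1601.04312.
\bibitem{V} B. A. Venkov, On a class of Euclidean polyhedra, \emph{Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him.} 9 (1954), 11--31.
\end{thebibliography}
\end{document}
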